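# Memory loss and the number of clusters in nonparametric mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dirichlet process mixtures do not learn the number of components of a finite mixture. This article determines which priors do. For species sampling priors with smoothly distributed weights, and analytic kernels on a compact parameter set, posterior consistency for the number of clusters is equivalent to one explicit condition on the prior. Normal kernels with unknown means and covariances are covered. Hjort's generalised Dirichlet process is consistent exactly when the logit of its stick-breaking fractions has a slowly varying upper tail. There are therefore fixed priors with infinitely many atoms which are consistent for every number of components. No Gibbs-type prior with infinitely many atoms has this property, whatever hyperprior is used. With infinitely many atoms the posterior error can be of order $1/\log\log n$, and this exponent cannot be improved. A square root law connects these results with the speed at which the prior is forgotten.

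**Key words:** *clustering, consistency, generalised Dirichlet process, Gibbs-type priors, mixtures, speed of memory loss*

## 1. Introduction and summary

The Dirichlet process of Ferguson (1973) and its relatives are most often used as priors for a mixing distribution. The model is

$$P=\sum_{j\ge1}\gamma_j\delta(\xi_j),\qquad Y_i\mid P\sim P,\qquad X_i\mid Y_i\sim f_{Y_i}.\tag{1.1}$$

The random weights $\gamma_j$ sum to one, and the $\xi_j$ are i.i.d. from $P_0$, independently of the weights. Only the $X_i$ are observed. The number $K_n$ of distinct values among $Y_1,\dots,Y_n$ is the number of clusters. If the data come from a mixture of $k$ components, we call the prior *consistent* when $\Pr\{K_n=k\mid\text{data}\}\to1$ in probability.

Miller and Harrison (2013, 2014) showed that Dirichlet and Pitman–Yor priors are inconsistent. Alamichel et al. (2024) extended this to other priors, among them Gibbs-type processes. Ascolani (2026) shows that a Dirichlet posterior leaves mass roughly $n^{-1/2}$ outside its first $k$ atoms. Three remedies are known. One may give positive probability to mixtures with exactly $k$ atoms (Nobile, 1994; Guha, Ho and Nguyen, 2021), or let the prior change with $n$ (Zeng, Miller and Duan, 2023). For special kernels, chiefly those with bounded and separated supports, a hyperprior on the Dirichlet parameter suffices (Ascolani et al., 2023). To my knowledge there has been no general criterion, and no example of a fixed prior with infinitely many atoms that is consistent for normal mixtures.

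Hjort (2000) studied the process ${\rm GD}(H,P_0)$, which has $\gamma_j=B_j\prod_{l<j}(1-B_l)$ with the $B_j$ i.i.d. from $H$. He found that the weight $w_n$ which the predictive distribution keeps on $P_0$, after $n$ direct observations from $P$, need not vanish at the Dirichlet speed $1/n$. We shall see that this freedom is what the clustering problem requires.

Let $F(\varepsilon)$ be, roughly, the prior density for finding $k$ atoms in the true proportions with mass at most $\varepsilon$ left over. Under the conditions of Section 2, the prior is consistent **if and only if**

$$F(\varepsilon^2)/F(\varepsilon)\to1\quad\text{as }\varepsilon\to0.\tag{1.2}$$

When $F$ is slowly varying and the kernel has square integrable likelihood ratios, we obtain the sharper statement

$$\Pr\{K_n=k\mid\text{data}\}=\frac{F(1/n)}{F(1/\sqrt n)}+o_p(1).\tag{1.3}$$

The whole posterior of $K_n$ is then asymptotically the one produced by $\sqrt n$ direct observations of the $Y_i$.

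Section 3 measures the prior mass near a finite mixture, and Section 4 turns this into statements about the posterior. Section 5 proves the criterion (1.2) and a limit on the speed of convergence. The square root law is in Section 6. Section 7 treats generalised Dirichlet and Gibbs-type priors, and Section 8 has concluding remarks.

The use of tests and prior masses follows Ghosal, Ghosh and van der Vaart (2000). Weighing nearly empty components against nearly coinciding ones is the idea of Rousseau and Mengersen (2011). The use of analytic geometry for singular models goes back to Watanabe (2009).

## 2. Conditions on the kernel and the weights

The data are i.i.d. from $f_*=f_{P_*}$, where $f_P=\int f_\theta\,dP(\theta)$ and $P_*=\sum_{i=1}^kp_i\delta(\theta_i)$, with positive $p_i$ and distinct $\theta_i$. The symbols $o_p$ and $O_p$ refer to this law, and $\Pi$ is the prior. Positive constants $c,C$ may change from line to line.

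**2.1. The kernel.** The $f_\theta$ are densities with respect to a $\sigma$-finite measure on a Euclidean sample space. The parameter set $\Theta\subset\mathbb R^d$ is compact and semialgebraic, for example a box, with the $\theta_i$ in its interior. The base measure $P_0$ has a bounded density $\pi_0$ on $\Theta$, continuous and positive at each $\theta_i$. Put $f_0=f_{P_0}$.

A mixture with $k$ atoms is written $P_\eta=\sum_iq_i\delta(\vartheta_i)$, with density $f_\eta$. The parameter $\eta=(q_1,\dots,q_{k-1},\vartheta_1,\dots,\vartheta_k)$ has dimension $D=k-1+kd$ and true value $\eta_*$. We assume the following.

**(K1)** For each $x$, $f_\theta(x)$ is positive and continuous in $\theta$. The map $\theta\mapsto f_\theta\in L^1$ is real analytic on a connected open set $O\supset\Theta$. The family is differentiable in quadratic mean at each $\theta_i$.

**(K2)** If $P$ is a convex combination of $P_0$ and finitely many point masses, then $f_P=f_*$ implies $P=P_*$. The functions $f_0$, $f_{\theta_i}$ and $\partial_lf_{\theta_i}$, for $i\le k$ and $l\le d$, are linearly independent.

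**(K3)** For some $s\in(1,2]$, the integral $\int(f_\theta/f_\eta)^sf_\eta$ is bounded over $\theta\in\Theta$ and $\eta$ near $\eta_*$.

These hold with $s=2$ for normal and Student location kernels, and for Poisson kernels with $\Theta\subset(0,\infty)$. In these cases (K2) follows because Fourier transforms, or moments, determine compactly supported generalised functions.

They also hold for normal kernels with unknown mean and nonsingular covariance $\Sigma$. Here $f_0(x)\ge c\,e^{c|x|^2}f_{\theta_i}(x)$ for each $i$, since $P_0$ charges slightly larger covariances. So $f_0$ cannot enter either relation in (K2), and the rest is the classical linear independence of polynomial multiples of distinct normal densities. Condition (K3) holds for $s$ near 1. It holds for $s=2$ if, for some $i$, $2\Sigma_i-\Sigma$ is positive definite throughout $\Theta$.

**2.2. The weights.** A *selection* is an ordered $k$-tuple $j_1,\dots,j_k$ of distinct indices with positive weights. It decomposes $P$ as

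$$P=(1-r)P_\eta+\sum_j\tau_j\delta(\xi_j'),$$

where $\tau_1\ge\tau_2\ge\cdots$ are the other weights, $r=\sum\tau_j$, and $q_i=\gamma_{j_i}/(1-r)$. We write $R$ for the mass outside the $k$ largest atoms of $P$.

Give each selection a mark $t$ which records $\tau$, and possibly the indices or hyperparameters of the weights. Let $\Lambda$ be the measure giving the expected number of selections with $(q,t)$ in a given set. We assume that $\Lambda=h(q,t)\,dq\,\lambda(dt)$ with $h$ continuous in $q$, and define

$$F(\varepsilon)=\int_{r\le\varepsilon}h(p,t)\,\lambda(dt).$$

**(W1)** For each $c>0$, $\ \int_{r\le1-c}\sup_{\min q_i\ge c}h(q,t)\,\lambda(dt)<\infty$.

**(W2)** $F(\varepsilon)>0$ for $\varepsilon>0$, and as $\kappa,\varepsilon\to0$,
$$\int_{r\le\varepsilon}\sup_{|q-p|\le\kappa}|h(q,t)-h(p,t)|\,\lambda(dt)=o(F(\varepsilon)).$$

These conditions ask that the proportions between large weights be smoothly distributed. For $k=1$ they require only that $F$ be positive. **Conditions (K1)–(K3), (W1) and (W2) are in force in Sections 3–6.**

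Locations are independent of weights. Hence the expected number of selections with $(\eta,t,\xi')$ in a given set is the measure of that set under

$$h(q,t)\prod_i\pi_0(\vartheta_i)\,d\eta\;\lambda(dt)\;P_0^\infty(d\xi').\tag{2.1}$$

**2.3. Slow variation.** The function $F$ is slowly varying if $F(2\varepsilon)/F(\varepsilon)\to1$, which is implied by (1.2). For every $\beta>0$ one then has $u^\beta=o(F(u))$, and $F(lu)\le Cl^\beta F(u)$ when $l\ge1$ and $lu$ is small.

Let $h^\kappa(t)=\sup_{|q-p|\le\kappa}h(q,t)$. Suppose that $F$ is slowly varying, that $\kappa\to0$, and that $\varepsilon\le u\to0$ with $F(\varepsilon)\sim F(u)$. Then

$$\int_{\varepsilon<r\le\kappa}\min(1,u/r)^\beta\,h^\kappa\,d\lambda=o(F(u)).\tag{2.2}$$

Indeed, by (W2) the measure $h^\kappa\lambda$ of $\{x<r\le y\}$ is at most $F(y)-F(x)+o(F(y))$, uniformly for $y\le2\max(\kappa,u)$. So the range $(\varepsilon,u]$ and each fixed shell $(2^lu,2^{l+1}u]$ contribute $o(F(u))$. The $l$th shell contributes at most $C2^{-l\beta/2}F(u)$, and dominated convergence applies.

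## 3. Prior mass near a finite mixture

A measure $P$ can imitate $P_*$ by splitting an atom, or by using many small ones. We show that such imitations are rare compared with those having $k$ large atoms and a negligible remainder.

**3.1. A distance and local coordinates.** Let $A_1,A_2,\dots$ be a countable algebra generating the Borel sets of the sample space. Put $\psi(x)=(2^{-l}I\{x\in A_l\})_{l\ge1}$, a vector in the unit ball of $\ell^2$. The linear map $Tf=\int\psi f$ is bounded and injective on $L^1$. Define

$$\Delta=\Delta(P)=\|T(f_P-f_*)\|.$$

We use the inequality of Pinelis (1994, Theorem 3.5): independent centred vectors $U_j$ in a Hilbert space, with $\|U_j\|\le b_j$, satisfy

$$\Pr\Big\{\Big\|\sum U_j\Big\|\ge x\Big\}\le2\exp\Big(-\frac{x^2}{2\sum b_j^2}\Big).\tag{3.1}$$

By (K2), the vector $T(f_0-f_*)$ and the $D$ partial derivatives of $Tf_\eta$ at $\eta_*$ are linearly independent. Project $T(f_\theta-f_*)$ orthogonally on their span, and let $v(\theta)=(v_0(\theta),v_1(\theta))\in\mathbb R\times\mathbb R^D$ be its coordinates in this basis. Then $v$ is analytic, and

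$$\Big|\int v\,dP\Big|\le C\Delta(P),\qquad\int v_0\,dP_0=1,\qquad\int v\,dP_\eta=(0,\eta-\eta_*)+O(|\eta-\eta_*|^2).\tag{3.2}$$

**Lemma 1.** *(a) For each $c>0$ there is a ball $V_c$ around $(\theta_1,\dots,\theta_k)$ with the following property. For fixed $\tau,\xi'$ with $r\le1-c$, the set of $\eta$ with $\min q_i\ge c$, $\vartheta\in V_c$ and $\Delta(P)\le u$ has volume at most $C_cu^D$.*

*(b) There is $u_0>0$ such that, when $\Delta,R\le u_0$, the $k$ largest atoms can be ordered so that $|\eta-\eta_*|\le C(\Delta+R)$. Moreover*

$$\Pi\{\Delta\le u,\ R\le\varepsilon\}\le Cu^DF(\varepsilon)\quad\text{for }\varepsilon\le u\le u_0.\tag{3.3}$$

**Proof.** Let $\Psi(\eta)=\int v_1\,dP_\eta$. When $\vartheta_i=\theta_i$ for all $i$, its Jacobian is diagonal, with entries $1$ and $q_i/p_i$. For $V_c$ small, the symmetric part of the Jacobian is therefore uniformly positive definite on the convex set in (a). Hence $|\eta-\tilde\eta|\le C|\Psi(\eta)-\Psi(\tilde\eta)|$ there. By (3.2), the set in (a) has diameter at most $Cu$.

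For (b), the normalised restriction of $P$ to its $k$ largest atoms has distance at most $\Delta+2R$ from $P_*$. By compactness and (K2) it is some $P_\eta$ with $\eta$ near $\eta_*$, and the inequality for $\Psi$ applies. Then (3.3) follows from (2.1) and (W2). □

**3.2. Random locations rarely cancel.**

**Lemma 2.** *There are an integer $N$ and a number $\beta>0$ such that the following hold for $\xi_j$ i.i.d. from $P_0$.*

*(a) If $g_1,\dots,g_N\ge g>0$ and $y\in\mathbb R^{D+1}$, then $\Pr\{|\sum_{j\le N}g_jv(\xi_j)-y|\le u\}\le C(u/g)^{D+1}$.*

*(b) If $a_j\ge0$ and $\sum a_j=1$, then $\Pr\{|\sum a_jv_0(\xi_j)|\le u\}\le Cu^\beta$.*

**Proof.** By (3.2), no nontrivial linear combination of the coordinates of $v$ is constant. Being analytic, each such combination has a nonzero derivative of some order at every point of $O$.

Van der Corput's estimate (Stein, 1993, Chapter VIII, §2.2) says the following. If $\phi$ is smooth with compact support, on which some derivative of order $l\ge1$ of a real phase $\Phi$ is bounded away from zero, then $\int e^{i\zeta\Phi}\phi=O(\zeta^{-1/l})$. The bound is uniform over such phases bounded in $C^{l+1}$.

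Take a smooth $\phi\ge\pi_0$ with compact support in $O$. A partition of unity and compactness of the unit sphere give

$$\Big|\int e^{iz\cdot v(\theta)}\phi(\theta)\,d\theta\Big|\le C(1+|z|)^{-\beta_0}$$

for some $\beta_0>0$. Choose $N>(D+1)/\beta_0$. By Fourier inversion, the image of $\phi^{\otimes N}$ under $\sum g_jv(\xi_j)$ has density at most $Cg^{-(D+1)}$. This proves (a).

In particular $\sum_{j\le N}v(\xi_j)$ has a bounded density with compact support. Hence $\Pr\{|v_0(\xi_1)-y|\le u\}^N\le Cu$ for all real $y$. If some $a_j\ge\sqrt u$, conditioning on the other locations bounds the probability in (b) by $Cu^{1/(2N)}$. Otherwise the sum has mean 1 and variance at most $C\sqrt u$, and Chebyshev's inequality applies. □

**3.3. The main estimate.**

**Proposition 1.** *(a) There is $a\in(0,\frac12)$ such that $\Pi\{\Delta\le u,\ R>u^a\}=O(u^{D+a})$.*

*(b) If $F$ is slowly varying and $\varepsilon\le u\to0$ with $F(\varepsilon)\sim F(u)$, then $\Pi\{\Delta\le u,\ R>\varepsilon\}=o(u^DF(u))$.*

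**Proof.** Put $b=1/(2D+2)$. Call an atom heavy if its weight is at least $u^b$, and light otherwise. If there are at least $N$ heavy atoms, condition on everything except the locations of $N$ of them. Lemma 2(a) bounds the probability of $\Delta\le u$ by $Cu^{D+1/2}$.

Suppose next that there are fewer than $N$ heavy atoms. Let $g_0$ be the total mass of the light ones, and obtain $\tilde P$ by replacing them with $g_0P_0$. Their squared weights sum to at most $u^b$. By (3.1), apart from an event of probability $2\exp(-u^{-b/2}/8)$, the inequality $\Delta(P)\le u$ implies $\Delta(\tilde P)\le2u^{b/4}$.

We now use Łojasiewicz's inequality (Bierstone and Milman, 1988, Theorem 6.4). It says that continuous subanalytic functions $\Phi_1,\Phi_2$ on a compact subanalytic set, with $\Phi_2=0$ wherever $\Phi_1=0$, satisfy $|\Phi_2|\le C|\Phi_1|^c$ for some $c,C>0$. The measures $\tilde P=g_0P_0+\sum_{j\le N}g_j\delta(\xi_j)$ have a compact semialgebraic parameter set, on which $\Phi_1=\Delta(\tilde P)^2$ is analytic. By (K2) we may take $\Phi_2=g_0+\sum_jg_j\min_i|\xi_j-\theta_i|$. Thus $\Phi_2\le u^{3a}$ for some $a\in(0,\frac12)$ and all small $u$.

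Let group $i$ consist of the heavy atoms within $u^a$ of $\theta_i$. The mass outside the groups is at most $u^{2a}$. By compactness and (K2), the mass of group $i$ is close to $p_i$. We can therefore select from each group an atom of weight at least $c=\min p_i/(2N)$.

If $R>u^a$, the groups must contain a further atom. So one of $\xi'_1,\dots,\xi'_N$ is within $u^a$ of some $\theta_i$, an event of $P_0^\infty$-probability $O(u^a)$. Integrate (2.1) first over $\eta$, using Lemma 1(a), then over $\xi'$, and finally over $t$, using (W1). The result is $O(u^{D+a})$, which proves (a).

For (b) it remains to consider $\varepsilon<R\le u^a$. Select the $k$ largest atoms as in Lemma 1(b). Then $r=R$ and $|\eta-\eta_*|\le C(u+r)\le\kappa$, with $\kappa=Cu^a$. The zeroth coordinate in (3.2) gives

$$\Big|\sum\tau_jv_0(\xi'_j)\Big|\le C(u+r^2).$$

This constraint does not involve $\eta$. By Lemma 2(b) it has probability at most $C\{\min(1,u/r)^\beta+u^{a\beta}\}$. Integrating (2.1) in the same order as before, we get the bound

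$$Cu^D\int_{\varepsilon<r\le\kappa}\{\min(1,u/r)^\beta+u^{a\beta}\}\,h^\kappa\,d\lambda .$$

This is $o(u^DF(u))$ by (2.2). □

## 4. What the data can and cannot see

Put $u_n=n^{-1/2}$. For an event $S$ concerning the prior variables, let

$$Z_n(S)=\int_S\prod_{i\le n}\frac{f_P(X_i)}{f_*(X_i)}\,d\Pi,\qquad I_n(S)=\int_Se^{-n\Delta^2/16}\,d\Pi.$$

The posterior probability of $S$ is $Z_n(S)/Z_n$, where $Z_n$ is the integral over the whole space.

**4.1. A test.** Let $G_n$ be the event $\|n^{-1}\sum\psi(X_i)-Tf_*\|\le Mu_n$. By (3.1) its true probability is at least $1-2e^{-M^2/8}$, while its probability under $f_P$ is at most $C_Me^{-n\Delta^2/16}$. The true expectation of $Z_n(S)$ over $G_n$ is thus at most $C_MI_n(S)$. Markov's inequality gives, for any events $S_n$,

$$Z_n(S_n)=O_p(I_n(S_n)).\tag{4.1}$$

**4.2. Small remainders are invisible.** Fix a positive sequence $\varepsilon_n=o(n^{-1/s})$. Let $E_n(A)$ be the event that some selection has $r\le\varepsilon_n$ and $|\eta-\eta_*|\le Au_n$. For large $n$ this selection is unique and has $r=R$.

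By (2.1) and (W2), $\Pi(E_n(A))\sim cA^Du_n^DF(\varepsilon_n)$. Given $E_n(A)$, and up to $o(1)$ in total variation, $\eta$ is uniform on its ball and $t$ is independent of it, with law

$$\nu_n(dt)=I\{r\le\varepsilon_n\}\,h(p,t)\,\lambda(dt)/F(\varepsilon_n).$$

Let $J_n$ be the number of unselected atoms hit in $n$ draws from $P$. Its conditional law depends only on $t$. Write $Q_n$ for the law of $(r,k+J_n)$ when $t\sim\nu_n$.

**Lemma 3.** *Fix $A$. (a) For any events $S_n\subset E_n(A)$ we have $\Pi(S_n)=O_p(Z_n(S_n))$.*

*(b) The posterior law of $(R,K_n)$ given $E_n(A)$ has total variation distance $o_p(1)$ from $Q_n$.*

**Proof.** Condition on $P\in E_n(A)$ and on the number of times each unselected atom is hit. Let $m$ be the sum of these counts. The data are then a random shuffle of $n-m$ points from $f_\eta$ and $m$ foreign points, each from some $f_\xi$.

If $m\le n/2$, replace the foreign points by points from $f_\eta$, one at a time. One foreign point shuffled among $l-1\ge n/2$ ordinary ones has likelihood ratio $l^{-1}\sum_{i\le l}(f_\xi/f_\eta)(x_i)$ against $f_\eta^{\otimes l}$. Independent centred variables satisfy $E|\sum U_i|^s\le2\sum E|U_i|^s$ (von Bahr and Esseen, 1965). By (K3), each replacement therefore costs at most $Cn^{1/s-1}$ in total variation.

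Since $E(m\mid P)\le n\varepsilon_n$, the average total cost is $O(\varepsilon_nn^{1/s})=o(1)$, including the case $m>n/2$. Thus, uniformly over $P\in E_n(A)$ and up to $o(1)$, the data are i.i.d. from $f_\eta$ and independent of $J_n$. Also $K_n=k+J_n$, apart from an event of exponentially small probability.

Differentiability in quadratic mean makes $f_*^{\otimes n}$ contiguous to $f_{\eta_n}^{\otimes n}$ whenever $|\eta_n-\eta_*|\le Au_n$. To see this, apply van der Vaart (1998, Theorem 7.2 and Lemma 6.4) to the model in which the component labels are also observed. Since this holds for every such sequence, $f_*^{\otimes n}$ is contiguous to any mixture of these laws. It is therefore contiguous to the marginal law of the data given $S_n$.

That marginal law has likelihood ratio $Z_n(S_n)/\Pi(S_n)$ against $f_*^{\otimes n}$. It gives probability at most $b_n$ to the event that this ratio is below $b_n$. Applying contiguity for every sequence $b_n\to0$ proves (a).

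Given $E_n(A)$, the joint law of the data and $(R,K_n)$ is within $o(1)$ of a product law with second factor $Q_n$. So (b) holds in probability under the marginal law of the data given $E_n(A)$. Contiguity transfers it to the true law. □

**Proposition 2.** *(a) Uniformly over measurable sets $S$,*

$$\Pr\{R\le\varepsilon_n,\ (R,K_n)\in S\mid\text{data}\}=\Pr\{R\le\varepsilon_n\mid\text{data}\}\,Q_n(S)+o_p(1).$$

*(b) If $F$ is slowly varying and $F(\varepsilon_n)\sim F(u_n)$, then $Z_n=O_p(u_n^DF(u_n))$ and $\Pr\{R\le\varepsilon_n\mid\text{data}\}\to_p1$.*

**Proof.** Lemma 3(a), applied to $E_n(1)$, gives

$$u_n^DF(\varepsilon_n)=O_p(Z_n).\tag{4.2}$$

We also need a cruder lower bound. For fixed small $\varepsilon$, the event $\{R\le\varepsilon,\ |\eta-\eta_*|\le u_n\}$ has prior mass at least $cu_n^DF(\varepsilon)$, and $f_P\ge(1-\varepsilon)f_\eta$ on it. The contiguity argument above gives $(1-\varepsilon)^nu_n^D=O_p(Z_n)$. Taking $\varepsilon$ small and using (4.1), we see that $\{\Delta>u_0/2\}$ has posterior probability $o_p(1)$.

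Lemma 3(b) remains true for some sequence $A=A_n\to\infty$. For (a), it then suffices to show that

$$S_n=\{R\le\varepsilon_n,\ \Delta\le u_0/2\}\setminus E_n(A_n)$$

has posterior probability $o_p(1)$. On $S_n$, Lemma 1(b) gives $\Delta\ge(A_n/C-1)u_n$. Summing (3.3) over the shells $(l-1)u_n<\Delta\le lu_n$ gives $I_n(S_n)=o(u_n^DF(\varepsilon_n))$. Now use (4.1) and (4.2).

For (b), combine (3.3), Proposition 1(b) and slow variation. They give $\Pi\{\Delta\le lu_n\}\le Cl^{D+1}u_n^DF(u_n)$ for all $l\ge1$; the bound is trivial when $lu_n$ is not small. With (4.1) this proves the first claim. It also allows dominated convergence in

$$I_n(R>\varepsilon_n)\le\sum_{l\ge1}e^{-(l-1)^2/16}\,\Pi\{\Delta\le lu_n,\ R>\varepsilon_n\}.$$

Each term is $o(u_n^DF(u_n))$ by Proposition 1(b), and hence so is the sum. Use (4.1) and (4.2) again. □

**4.3. Small remainders still make clusters.**

**Lemma 4.** *If $M_n\to\infty$, then $\Pr\{K_n\le k\mid P,\text{data}\}\to_p0$ uniformly over $P$ with $R\ge M_n/n$.*

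**Proof.** By (K1) there is a set $B$ of positive true probability on which $f_\theta\ge cf_{\theta'}$ for all $\theta,\theta'\in\Theta$. Given $P$ and the data, the $Y_i$ are independent. If $X_i\in B$, then $Y_i=\xi_j$ with probability $\gamma_jf_{\xi_j}(X_i)/f_P(X_i)\ge c\gamma_j$.

As long as at most $k$ atoms have appeared, each such observation brings a new one with probability at least $cR$. The probability in question is therefore at most $\Pr\{{\rm Bin}(n_B,cR)\le k\}$. Here $n_B$ is the number of data points in $B$, which grows linearly. □

## 5. Consistency, and how quickly can it set in?

Remainders between $1/n$ and $n^{-1/s}$ create extra clusters without being noticed by the data. The prior must therefore make this whole range relatively unlikely.

**Theorem 1.** *The posterior probability $\Pr\{K_n=k\mid\text{data}\}$ tends to 1 in probability if and only if $F(\varepsilon^2)/F(\varepsilon)\to1$ as $\varepsilon\to0$. In all cases, for $1/s<c_1<c_2<1$,*

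$$\Pr\{K_n=k\mid\text{data}\}\le F(n^{-c_2})/F(n^{-c_1})+o_p(1).\tag{5.1}$$

**Proof.** By Lemma 4, the left side of (5.1) is at most $\Pr\{R\le n^{-c_2}\mid\text{data}\}+o_p(1)$. Proposition 2(a) with $\varepsilon_n=n^{-c_1}$ then gives (5.1).

Consistency thus forces the ratio in (5.1) to 1. Let $1<c<c_2/c_1$. For small $\varepsilon$, the interval $[\varepsilon^c,\varepsilon]$ lies in $[n^{-c_2},n^{-c_1}]$ with $n=\lfloor\varepsilon^{-1/c_1}\rfloor$. By monotonicity $F(\varepsilon^c)/F(\varepsilon)\to1$, and finitely many iterations give (1.2).

Conversely, (1.2) allows us to take $\varepsilon_n=n^{-2}$ in Proposition 2(b). Under $Q_n$, the chance that $J_n>0$ is at most $n\varepsilon_n\to0$. Proposition 2(a) completes the proof. □

If $F(0)>0$ then (1.2) is automatic, which explains the success of priors on the number of components. Other priors can be consistent only very slowly.

**Theorem 2.** *Suppose that $\Pr\{K_n\ne k\mid\text{data}\}=O_p((\log\log n)^{-1-c})$ for some $c>0$. Then $P$ has exactly $k$ atoms with positive prior probability.*

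**Proof.** Write $b_n$ for the stated rate. By Theorem 1, (1.2) holds. Call a mark good if $h(q,t)\ge\frac12h(p,t)$ whenever $|q-p|\le\kappa$, and let $F_1$ be the part of $F$ coming from good marks. By (W2) and Markov's inequality we can fix $\kappa$ so that $F_1\ge F/2$ near zero.

Take $c_1,c_2$ as in Theorem 1 and $\varepsilon_n=n^{-c_1}$. Let $S_n$ be the part of $E_n(1)$ where the mark is good and $R>n^{-c_2}$. By (2.1),

$$\Pi(S_n)\ge cu_n^D\{F_1(n^{-c_1})-F_1(n^{-c_2})\}.$$

Lemma 4 and the hypothesis give $Z_n(S_n)=O_p(b_nZ_n)$. Lemma 3(a) and Proposition 2(b) then give $\Pi(S_n)=O(b_nu_n^DF(u_n))$. Since $F(u_n)\sim F(n^{-c_1})$, we conclude that

$$F_1(n^{-c_2})\ge(1-Cb_n)F_1(n^{-c_1}).$$

Iterate this along $n_{j+1}=\lfloor n_j^{c_2/c_1}\rfloor$, starting from a large $n_1$. Here $\log\log n_j$ grows linearly, so $\sum b_{n_j}<\infty$ and $F_1(0)>0$. Hence $\Lambda\{r=0\}>0$, which is the claim. □

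## 6. The square root law

We next identify the posterior of $K_n$ in a range of cases where it need not be consistent.

**Theorem 3.** *Suppose that $s=2$ and that $F$ is slowly varying. Let $m=\lfloor\sqrt n\rfloor$, and let $y_1,\dots,y_m$ have exactly $k$ distinct values, with counts $m_i$ such that $m_i/m\to p_i$. Then (1.3) holds, and*

$$\sum_j\big|\Pr\{K_n=j\mid X_1,\dots,X_n\}-\Pr\{K_n=j\mid Y_1=y_1,\dots,Y_m=y_m\}\big|\to_p0.$$

**Proof.** By slow variation, choose $\varepsilon_n=o(u_n)$ with $F(\varepsilon_n)\sim F(u_n)$ and $n\varepsilon_n\to\infty$. By Proposition 2, the posterior of $(R,K_n)$ is within $o_p(1)$ of $Q_n$.

Under $Q_n$, the probability of $k$ clusters is $\int(1-r)^n\,d\nu_n$. For each $M>1$ this lies between

$$(1-M^{-1})\frac{F(1/(Mn))}{F(\varepsilon_n)}\qquad\text{and}\qquad\frac{F(M/n)}{F(\varepsilon_n)}+e^{-M}.$$

Letting first $n$ and then $M$ grow proves (1.3).

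Given the direct observations, select the $k$ observed atoms. The conditional law of $(q,t)$ is proportional to $(1-r)^m\prod q_i^{m_i}\,\Lambda(dq,dt)$. Put $W=\int\prod q_i^{m_i}dq$. We split this measure into three parts.

Outside $\{|q-p|\le\kappa,\ r\le\kappa\}$, Stirling's formula gives $\prod\gamma_{j_i}^{m_i-1}\le e^{-c_\kappa m}W$ for large $m$. Since $\int\prod\gamma_{j_i}\,d\Lambda\le1$, this part has mass $o(WF(u_n))$. The same holds if $\kappa\to0$ slowly enough, and we let it do so.

On $\{|q-p|\le\kappa,\ \varepsilon_n<r\le\kappa\}$ we have $(1-r)^m\le C\min(1,u_n/r)$. By (2.2) this part also has mass $o(WF(u_n))$.

On the remaining part $(1-r)^m\to1$ uniformly. By (W2), its $t$-marginal is $WF(\varepsilon_n)\nu_n$, up to a relative error $o(1)$ in total variation.

So the conditional law of $t$ is within $o(1)$ of $\nu_n$. Given $t$, the number of clusters is distributed as $k+J_{n-m}$. Under $\nu_n$ this differs from $k+J_n$ with probability at most $m\varepsilon_n\to0$. □

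**Remark.** Suppose that the predictive weight $w_j$ on $P_0$, after $j$ direct observations with $k$ distinct values, does not depend on their frequencies. In the setting of Theorem 3 we then have

$$\Pr\{K_n=k\mid\text{data}\}=\prod_{j=m}^{n-1}(1-w_j)+o_p(1).$$

The critical speed of memory loss is therefore $1/(n\log n)$. If $w_n\sim\alpha/(n\log n)$, the limit is $2^{-\alpha}$.

## 7. Generalised Dirichlet and Gibbs-type priors

We keep (K1)–(K3), and now verify the conditions on the weights for two classes of priors.

**7.1. The generalised Dirichlet process.** Let $B\sim H$. Suppose that $\log\{B/(1-B)\}$ has a positive density $g$ with $\log g$ Lipschitz, and put $\bar G(x)=\int_x^\infty g$. All Beta distributions are of this kind.

**Theorem 4.** *For such a ${\rm GD}(H,P_0)$ prior, (W1) and (W2) hold for every $k$ and $p$.*

*(a) The prior is consistent if and only if $\bar G(2x)/\bar G(x)\to1$ as $x\to\infty$.*

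*(b) If $s=2$ and $\bar G$ is regularly varying with index $-\alpha$, then $\Pr\{K_n=k\mid\text{data}\}\to_p2^{-\alpha}$.*

*(c) If $H$ is a Beta distribution, this probability tends to zero.*

*(d) If $g(x)=1/\{2(e+|x|)\log^2(e+|x|)\}$, then $\Pr\{K_n\ne k\mid\text{data}\}=O_p(1/\log\log n)$.*

The condition in (a) involves neither the kernel nor the true mixture, so one fixed $H$ serves for all of them. With Cauchy logits and $s=2$, the posterior probability of the true number of clusters tends to exactly $\frac12$. Part (d) shows that the exponent in Theorem 2 is sharp.

**Proof.** Let the mark consist of the selected indices and all unselected weights in their original order. Put $m=\max j_i$ and $\rho_j=\sum_{l\ge j}\gamma_l$. The first $m$ weights have joint density

$$\rho_{m+1}^{-1}\prod_{j\le m}\gamma_j^{-1}\,g\big(\log(\gamma_j/\rho_{j+1})\big).\tag{7.1}$$

The later weights depend on these only through $\rho_{m+1}$, which is determined by the mark. So $h(q,t)$, as a function of $q$, is proportional to (7.1).

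For fixed $t$, each $\gamma_j$ and $\rho_j$ is affine in $(q_1,\dots,q_k)$ with nonnegative coefficients. Consequently

$$|\log h(q,t)-\log h(q',t)|\le Cm\max_i|\log(q_i/q_i')|.\tag{7.2}$$

Averaging over a ball of radius proportional to $1/m$ gives

$$\sup_{\min q_i\ge c}h(q,t)\le Cm^{k-1}\int_{\min q_i\ge c/2}h(q,t)\,dq.$$

There are at most $km^{k-1}$ selections with largest index $m$. The integral in (W1) is thus at most $C\sum_mm^{2k-2}\Pr\{\gamma_m\ge c^2/2\}$. This is finite because $E\gamma_m$ decays geometrically.

Suppose next that the selected weights are at least $c$ and that $r\le\varepsilon$. Then the $m-k$ unselected sticks before $m$ have $B_j\le\varepsilon/c$, and the logit of $B_m$ is at least $\log(c/\varepsilon)$. Hence, for small $\kappa$,

$$\int_{r\le\varepsilon,\ m>k}h^\kappa\,d\lambda\le C\,\bar G(\log(c/\varepsilon))\sum_{m>k}m^{2k-2}H[0,\varepsilon/c]^{m-k}.\tag{7.3}$$

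This is $o(\bar G(\log(1/\varepsilon)))$, since $\log\bar G$ is Lipschitz.

Now take $m=k$ and $q=p$, and let component $i$ sit on the last stick. As $r\to0$, (7.1) is asymptotic to a positive constant times $r^{-1}g(\log(p_i/r))$. Integrating over $r$ gives

$$F(\varepsilon)\sim\sum_{i=1}^kC_i\,\bar G(\log(p_i/\varepsilon)),\qquad C_i>0.\tag{7.4}$$

Condition (W2) now follows from (7.2) for $m=k$ and from (7.3) for $m>k$.

By (7.4) and monotonicity, $F(\varepsilon)$ is slowly varying if and only if $\bar G(\log(1/\varepsilon))$ is, and the two are then asymptotically proportional. Parts (a) and (b) follow from Theorems 1 and 3. For $H={\rm Beta}(a,b)$, $F(\varepsilon)$ is of order $\varepsilon^b$, and (5.1) gives (c).

For (d), put $\ell_n=\log\log n$ and $\varepsilon_n=n^{-2}$. Here $\bar G(x)=1/\{2\log(e+x)\}$ for $x\ge0$, so (4.2) gives $u_n^D/\ell_n=O_p(Z_n)$. With $a$ from Proposition 1, formulas (7.1)–(7.3) show that $\{n^{-2}<r\le n^{-a/4}\}$ has $h^\kappa\lambda$-measure $O(\ell_n^{-2})$. By Lemma 1 and Proposition 1(a),

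$$\Pi\{\Delta\le u,\ R>n^{-2}\}\le Cu^D\ell_n^{-2}\quad\text{for }u\le n^{-1/4}.$$

Summing over shells and using (4.1), we find that $\{R>n^{-2}\}$ has posterior probability $O_p(1/\ell_n)$.

The contribution of $\{\Delta>u_0/2\}$ is exponentially small. When $R\le n^{-2}$ and $\Delta\le u_0/2$, we have $\Pr\{K_n\ne k\mid P\}=O(1/n)$. The corresponding part of the numerator of $\Pr\{K_n\ne k\mid\text{data}\}$ has true expectation over $G_n$ equal to $\int\Pr\{K_n\ne k,\ G_n\mid P\}\,d\Pi$, the integral being over this set of $P$. By the Cauchy–Schwarz inequality and (3.3) this is $O(n^{-1/2}u_n^D)$, which proves (d). □

**7.2. Gibbs-type priors.** A Gibbs-type prior with index $\sigma<1$ gives a partition with block sizes $n_1,\dots,n_l$ the probability $V_{n,l}\prod(1-\sigma)^{[n_i-1]}$, where brackets denote rising factorials. Those with infinitely many atoms have $\sigma\ge0$. They include the Dirichlet, Pitman–Yor and normalised generalised gamma processes; see De Blasi et al. (2015).

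**Theorem 5.** *No mixture of Gibbs-type priors with infinitely many atoms is consistent when $k\ge2$. In particular, no hyperprior makes the Dirichlet or the Pitman–Yor process consistent.*

**Proof.** Start with a single Gibbs-type prior, and let $\Lambda'=(\prod\gamma_{j_i})\Lambda$, a finite measure. Let $\phi(\tau)$ be a monomial symmetric function. The partition formula shows that

$$\int\prod q_i^{n_i}\,(1-r)^{\sum n_i}\phi(\tau)\,d\Lambda'$$

equals $\prod(1-\sigma)^{[n_i]}$ times a factor depending only on $\sum n_i$ and $\phi$. These $\phi$ span an algebra that generates the $\sigma$-field of $\tau$. So under $\Lambda'$ the conditional moments of $q$ given $\tau$ are those of the symmetric Dirichlet law with parameter $1-\sigma$.

For a mixture we may therefore take $t=(\sigma,\tau)$ and $h(q,t)=\prod(q_i/p_i)^{-1-\sigma}$. Condition (W1) holds because at most $1/c$ weights can exceed $c$. Condition (W2) holds provided $F$ is positive. If instead $F(\varepsilon)=0$ for some $\varepsilon>0$, then $R>\varepsilon$ almost surely, and Lemma 4 gives inconsistency.

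For $\varepsilon\le\frac12$, a selection with $r\le\varepsilon$ and $\min q_i>2\varepsilon$ consists of the $k$ largest atoms. Since $0\le\sigma<1$,

$$k!\ \ge\ \Lambda\{r\le\varepsilon,\ \min q_i>2\varepsilon\}\ \ge\ cF(\varepsilon)\int_{\min q_i>2\varepsilon}\prod q_i^{-1}\,dq\ \ge\ cF(\varepsilon)\log^{k-1}(1/\varepsilon)$$

for small $\varepsilon$. Iterating (1.2), on the other hand, would make $F(\varepsilon)$ eventually larger than every negative power of $\log(1/\varepsilon)$. So (1.2) fails, and Theorem 1 applies. □

## 8. Concluding remarks

**8.1. The mixing distribution.** Under (1.2), and also in the setting of Theorem 3, the proofs show that the posterior concentrates on $E_n(A_n)$ for any slowly diverging $A_n$. The mixing distribution is thus recovered at the rate $n^{-1/2}$ in the first Wasserstein distance, with no logarithmic loss.

**8.2. The two ends of $H$.** For direct observations without ties, Hjort (2000) found that memory loss is governed by the behaviour of $H$ near 0. Theorem 4 shows that the number of clusters is governed by its behaviour near 1. The two ends can be chosen separately.

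**8.3. Choice of prior.** By Theorems 2 and 4, having infinitely many atoms is compatible with consistency, but only at a rate too slow for practical sample sizes. A statistician who wants the posterior to settle on the number of components should give finite mixtures positive prior probability.

**8.4. Limits of the results.** The kernel is assumed to be correctly specified, and the parameter set is compact, so conjugate base measures must be truncated. When (K3) holds only for some $s<2$, the criterion (1.2) is proved, but the limit in the inconsistent cases has not been identified. Kernels with bounded, separated supports violate (K1), so there is no conflict with Ascolani et al. (2023).
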